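# Aging, coarsening and their crossover after a quench of arbitrary depth: inverse-scattering solution of the quantum O(N) model with N → ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench, the quantum O(N) model with N → ∞ obeys nonlinear self-consistent equations whose aging regime has so far been described by a scaling ansatz and by numerical integration. We solve these equations for a smooth cut-off and any quench depth. The effective mass is the potential of a Schrödinger operator in the time variable, and the Weyl function of this operator is an explicit function of the initial state. From it we prove the known aging and coarsening laws and obtain their amplitudes, together with the full stationary momentum distribution, in closed form. At criticality in four dimensions the effective squared mass decays as $1/(4t^2\ln t)$. For $2<d<4$ we determine the universal functions which connect critical aging to coarsening and to the disordered phase.

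## I. Introduction

An isolated quantum system can become scale invariant after a sudden change of its parameters, long before it thermalizes. The standard example is the O(N) model with $N\to\infty$, whose modes evolve with a common self-consistent squared mass $r_{\rm eff}(t)$ [1–5]. In dimension $d>2$ this model has a dynamical phase transition at a value $r_c$ of the post-quench parameter $r$. It ages at $r_c$ and coarsens below it.

Maraga, Chiocchetta, Mitra and Gambassi [1] found that $r_{\rm eff}\simeq(\frac14-\alpha^2)/t^2$ in both regimes, with $\alpha=(d-2)/4$ at $r_c$ for $d<4$ and $\alpha=(d-2)/2$ below $r_c$. They also found that the two-time functions are products of Bessel functions. Their argument assumes a deep quench and a $t^{-2}$ decay. It selects $\alpha$ from a discrete set of candidates, checks the choice numerically, and leaves the amplitude of the correlation function undetermined. Critical aging has also been studied with the renormalization group [6,7] and for long-range couplings [8].

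More recently, Giachetti, Solfanelli and Defenu [9] identified the conserved quantities of the model. They derived $r_c$ and the stationary mass from a generalized Gibbs ensemble, and related the mode occupations to the charges through a nonlinear singular integral equation. The analogous ensemble for the classical Neumann model was worked out in Ref. [10]. These treatments do not give the aging solution. Del Pozo *et al.* [11] observed numerically that the infrared power law of Ref. [1] persists at any quench depth, and noted that no analytical prediction was available.

Here we solve the initial-value problem itself. We obtain:

1. a convergent series for $r_{\rm eff}(t)$ at all $t>0$, Eq. (18), valid if $d<4$ or $r\ge r_c$;
2. the stationary occupation of every mode, Eq. (20);
3. a proof of the scaling laws of Ref. [1] for all $d>2$ and all depths, with exact amplitudes, Eqs. (22)–(25), (27) and (30);
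4. the logarithmic law at $d=4$, Eq. (28);
5. the universal crossover functions around $r_c$, Eq. (33).

The conservation law we start from is that of the Garnier system [12] and appears in Ref. [9]. Inverse scattering [13] was applied to the static $O(\infty)$ model with a boundary by Rutkevich and Diehl [14]. Our asymptotic analysis adapts an idea of Inoue [15], who obtained the partial autocorrelations of long-memory processes from the Hankel operator of a phase function.

Section II defines the model and Sec. III solves it. Section IV treats quenches to, below and near the critical point, and Sec. V concludes. The technical estimates are proved in three appendices.

## II. Model and quench protocol

The Hamiltonian of the $N$-component field is

$$H(r,u)=\int d^dx\Big[\tfrac12\boldsymbol\Pi^2+\tfrac12(\nabla\boldsymbol\phi)^2+\tfrac r2\boldsymbol\phi^2+\frac{u}{4!N}(\boldsymbol\phi^2)^2\Big].\tag{1}$$

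The system starts in the ground state of $H(\Omega_0^2,0)$ and evolves with $H(r,u)$. Both $\Omega_0>0$ and $u>0$ are arbitrary. Our starting point is the set of $N=\infty$ equations for the mode functions [1],

$$\ddot f_k+[k^2+r_{\rm eff}(t)]f_k=0,\qquad r_{\rm eff}(t)=r+2\int d\mu\,|f_k(t)|^2,\tag{2}$$

with

$$f_k(0)=\frac1{\sqrt{2\omega_k}},\qquad \dot f_k(0)=-i\sqrt{\frac{\omega_k}2},\qquad d\mu=g\,k^{d-1}h(k/\Lambda)\,dk.\tag{3}$$

Here $\omega_k^2=k^2+\Omega_0^2$ and $g=u\pi^{d/2}/[6(2\pi)^d\Gamma(d/2)]$. The cut-off function $h$ is smooth and positive on $[0,\infty)$, has $h(0)=1$, and decays faster than any power together with its derivatives. The Gaussian and exponential cut-offs of Ref. [1] are examples. We set $\Lambda=1$.

The Keldysh and retarded Green's functions are

$$iG_K(k,t,t')=2\,{\rm Re}[f_k(t)f_k^*(t')],\qquad G_R(k,t,t')=2\theta(t-t')\,{\rm Im}[f_k(t)f_k^*(t')].\tag{4}$$

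Picard iteration gives a unique local solution of Eq. (2). The energy $\int d\mu\,(|\dot f_k|^2+k^2|f_k|^2)+r_{\rm eff}^2/4$ is conserved. Hence the solution is global, and $r_{\rm eff}$ is continuous and bounded.

## III. Dynamical phase transition and exact solution

### A. Weyl function

For $z\notin[0,\infty)$ define

$$\begin{aligned}U(z,t)&=1+\int d\mu\,\frac{|f_k|^2}{k^2-z},\qquad V(z,t)=\int d\mu\,\frac{{\rm Re}(f_k^*\dot f_k)}{k^2-z},\\ W(z,t)&=z+r+\int d\mu\,\Big(|f_k|^2+\frac{|\dot f_k|^2}{k^2-z}\Big).\end{aligned}\tag{5}$$

Equation (2) gives

$$\dot U=2V,\qquad \dot V=W-(z+r_{\rm eff})U,\qquad \dot W=-2(z+r_{\rm eff})V,\tag{6}$$

so $UW-V^2$ is conserved. We write $U(z)$ and $W(z)$ for the values at $t=0$, where $V=0$:

$$\begin{aligned}U(z)&=1+\int_0^\infty\frac{\rho(E)\,dE}{E-z},&\quad \rho(k^2)&=\frac{g\,k^{d-2}h(k)}{4\omega_k},\\ W(z)&=(z+\Omega_0^2)U(z)-\Delta,&\quad \Delta&=\Omega_0^2-r_{\rm eff}(0).\end{aligned}\tag{7}$$

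On the negative axis $U>1$. By Eq. (5), $W$ increases there from $-\infty$ to $r-r_c$, where

$$r_c=-\int d\mu\,\frac{2k^2+\Omega_0^2}{2k^2\omega_k}.\tag{8}$$

For $d\le2$ this gives $r_c=-\infty$. If $r>r_c$, define $r_*>0$ by $W(-r_*)=0$. Otherwise set $r_*=0$.

With $z=p^2-r_*$ in place of $k^2$, the mode equation becomes a Schrödinger equation on the half-line:

$$-\ddot\psi+q(t)\psi=p^2\psi,\qquad q=r_*-r_{\rm eff}.\tag{9}$$

Let $c$ and $\varphi$ be its solutions with initial data $(1,0)$ and $(0,1)$. We use two standard facts for bounded continuous $q$ [16]. First, for non-real or sufficiently negative $p^2$ there is a unique square-integrable solution $\psi=c+m\varphi$, and the Weyl function $m$ is analytic. Second, for $p=i\kappa$ and $\kappa\to\infty$, one has $\dot\psi/\psi=-\kappa-q/(2\kappa)+o(1/\kappa)$, locally uniformly in $t$.

Self-consistency determines $m$ even though $q$ is not yet known. For $z<-r_*$ let $\Sigma=\sqrt{-U(z)W(z)}>0$. By Eq. (6) and the conservation law, $y=[V(z,t)-\Sigma]/U(z,t)$ satisfies $\dot y+y^2+z+r_{\rm eff}=0$. Therefore

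$$\psi(t)=\sqrt{\frac{U(z,t)}{U(z)}}\;\exp\Big[-\Sigma\int_0^t\frac{ds}{U(z,s)}\Big]\tag{10}$$

solves Eq. (9). Since $U(z,t)\ge1$ is bounded in time, $\psi$ decays exponentially and is the square-integrable solution. Its initial slope is

$$\boxed{\,m(p)=-\frac{\sqrt{-W(z)}}{\sqrt{U(z)}},\qquad m^2=\frac{\Delta}{U(z)}-\Omega_0^2-z .\,}\tag{11}$$

Both $U$ and $W$ have positive imaginary part for ${\rm Im}\,z>0$ and on the upper rim of the positive axis. With principal square roots, Eq. (11) thus continues analytically to ${\rm Im}\,p>0$, and ${\rm Im}\,m>0$ for $p>0$. By Appendix A, $m$ is continuous up to the real axis and $m=ip+O(1)$ at infinity.

### B. Linear equation for the effective mass

The spectral density, relative to the free one, is the even function

$$w(p)={\rm Im}\,m(p)/p.\tag{12}$$

In this subsection we assume $d<4$ or $r\ge r_c$. For $r>r_c$, $w$ is then bounded above and away from zero. For $r\le r_c$, Eq. (11) gives $w\asymp|p|^{2\alpha-1}$ near $p=0$ with $0<\alpha<1$, up to a logarithmic factor at $d=4$ (see Sec. IV). The symbol $\asymp$ means that the ratio is bounded above and away from zero.

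Let $D(p)=\exp[\frac{i}{2\pi}\int ds\,\ln w(s)/(s-p)]$ be the outer function with $|D|^{-2}=w$. On the real axis $D=w^{-1/2}e^{-i\vartheta/2}$, where $\vartheta$ is odd and, for $p>0$,

$$\vartheta(p)=\frac1\pi\int_0^\infty\frac{d\sigma}{\sinh\sigma}\,\ln\frac{w(pe^{-\sigma})}{w(pe^{\sigma})}.\tag{13}$$

Define

$$S(p)=\frac{D(-p)}{D(p)}=e^{i\vartheta(p)},\qquad F(t)=\int\frac{dp}{2\pi}\,[1-S(p)]\,e^{ipt}\quad(t>0).\tag{14}$$

The usual Marchenko theory [13] assumes $\int t|q|\,dt<\infty$, which fails during aging. We therefore derive the equation without any decay assumption.

The Volterra equations for $c$ and $\varphi$ show that, for large $|p|$, the function $p(\psi e^{-ipt}-1)$ is bounded on the real axis and grows at most exponentially above it. It is also bounded on the imaginary axis, by the expansion of $\dot\psi/\psi$. The Phragmén–Lindelöf principle then bounds it in both quadrants.

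Set $e(t,p)=D(p)\psi(t,p)$. The function $e\,e^{-ipt}-1$ belongs to the Smirnov class. Its boundary values are square integrable, because $D-1=O(1/p)$ and $1/w$ is locally integrable. It therefore lies in the Hardy space $H^2$ [17], so that

$$e(t,p)=e^{ipt}\Big[1+\int_0^\infty dx\,K_t(x)e^{ipx}\Big]\tag{15}$$

with a real $K_t\in L^2(0,\infty)$.

For real $p$, the relation ${\rm Im}\,\psi=pw\varphi$ reads

$$e(t,-p)-S(p)\,e(t,p)=-2ip\,\varphi(t,p)/D(p).\tag{16}$$

The right-hand side, multiplied by $e^{ipt}/(p+i)$, is likewise in $H^2$. Its integral against $e^{ip(t+x)}$ therefore vanishes for $x>0$. Inserting Eq. (15) on the left gives

$$(1+\mathsf F_t)K_t=-F_t.\tag{17}$$

Here $F_t(x)=F(2t+x)$, and $\mathsf F_t$ is the operator on $L^2(0,\infty)$ with kernel $F(2t+x+x')$. Appendix B shows that these objects are smooth in $t>0$ and that $\sup_t\|\mathsf F_t\|<1$.

Comparing Eq. (15) at $p=i\kappa\to i\infty$ with the expansion of $\dot\psi/\psi$ gives $q=-2\,dK_t(0)/dt$. By Eq. (17),
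$$K_t(0)=-F(2t)+\langle F_t,(1+\mathsf F_t)^{-1}F_t\rangle .$$
We differentiate this expression, using $\dot{\mathsf F}_tK_t=-2(F_t'+K_t')$ and $2\langle K_t,K_t'\rangle=-K_t(0)^2$. The result is

$$\boxed{\begin{aligned}r_{\rm eff}(t)&=r_*+\mathcal R[S](t),\\ \mathcal R[S](t)&=-4F'(2t)-4\langle F_t',K_t\rangle-2\big[F(2t)+\langle F_t,K_t\rangle\big]^2,\\ K_t&=-\sum_{n\ge0}(-\mathsf F_t)^nF_t .\end{aligned}}\tag{18}$$

The series converges geometrically. No self-consistency remains, since $F$ follows from the initial data by the quadratures (7) and (11)–(14).

### C. Stationary state

The functions $F,F',F''$ are square integrable on $(1,\infty)$ by Appendix B. Hence $r_{\rm eff}(t)\to r_*$ and $\|K_t\|\to0$. This proves that the dynamics reaches the stationary mass proposed in Ref. [2] and obtained from the ensemble of Ref. [9]. In particular, Eq. (8) is the exact critical point. For $d\le2$ the limit is positive and analytic in $r$.

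At $p=\sqrt{k^2+r_*}$, the initial conditions give

$$f_k=\frac{c-i\omega_k\varphi}{\sqrt{2\omega_k}}=\frac{(m+i\omega_k)\psi^*-(m^*+i\omega_k)\psi}{2i\sqrt{2\omega_k}\;{\rm Im}\,m}.\tag{19}$$

By Eq. (15), $D\psi-e^{ipt}\to0$ in $L^2(dp)$. The occupation $n_k$ is $2p$ times the squared modulus of the coefficient of $e^{ipt}$ in $f_k$. Let $\mathcal N(k)$ denote the non-oscillating part of $iG_K(k,t,t)$ at long times. Then

$$\boxed{\,n_k=\frac{|m-i\omega_k|^2}{4\omega_k\,{\rm Im}\,m},\qquad \mathcal N(k)=\frac{2n_k+1}{p}=\frac{|m|^2+\omega_k^2}{2\omega_k\,p^2w(p)} .\,}\tag{20}$$

Two limits provide checks. For $u\to0$ one has $m=ip$, and Eq. (20) becomes the free-field result $(p-\omega_k)^2/(4p\omega_k)$. For $\Delta=0$ the effective mass does not jump at the quench, and indeed $m=i\omega_k$, $F=0$ and $n_k=0$.

## IV. Scaling at long times

Let $d>2$ and $r\le r_c$, so that $p=k$. In Secs. IV A and IV B we verify that

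$$(p\partial_p)^n\ln w\ \text{ is bounded for each }n\ge1,\qquad \lim_{p\to0}p\partial_p\ln w=2\alpha-1,\tag{21}$$

with some $\alpha>0$. We first derive the consequences. From now on, $\simeq$ means that the ratio tends to one.

*Effective mass.* Suppose $\alpha<1$. Equation (13) and $\int_0^\infty\sigma\,d\sigma/\sinh\sigma=\pi^2/4$ give $\vartheta(0^+)=\pi(\frac12-\alpha)$. As $L\to\infty$, the function $S_L(p)=S(p/L)$ therefore tends to
$$S^{(\alpha)}(p)=e^{i\pi(1/2-\alpha)\,{\rm sgn}\,p}.$$
Equation (18) is scale covariant: $\mathcal R[S_L](\tau)=L^2\mathcal R[S](L\tau)$. Appendix B shows that $\mathcal R$ is continuous under this limit and that $\mathcal R[S^{(\alpha)}](\tau)=(\frac14-\alpha^2)/\tau^2$. Thus

$$\lim_{t\to\infty}t^2r_{\rm eff}(t)=\tfrac14-\alpha^2.\tag{22}$$

In particular $q$ is integrable, so $e=c_+e^{ipt}+c_-e^{-ipt}+o(1)$, locally uniformly in $p>0$ and with continuous $c_\pm(p)$. The $L^2$ convergence found above forces $c_+=1$ and $c_-=0$. Appendix C extends this property, and Eq. (22), to $\alpha\ge1$. Equation (20) and all that follows therefore hold in that case too.

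*Green's functions.* In the variable $x=kt$, the function $e(x/k,k)$ solves a Schrödinger equation with potential $q(x/k)/k^2$. This potential is bounded by ${\rm const}/x^2$ and tends to $(\alpha^2-\frac14)/x^2$ as $k\to0$. Dominated convergence in the Volterra equation started at $x=\infty$ gives
$$e(x/k,k)\to\mathcal E_\alpha(x)=\sqrt{\pi x/2}\;e^{i\pi(2\alpha+1)/4}H^{(1)}_\alpha(x).$$
It follows that $k\sqrt w\,\varphi={\rm Im}(e^{i\vartheta/2}e)\to\sqrt{\pi x/2}\,J_\alpha(x)$.

Now write $\sqrt{2\omega_k}f_k={\rm Re}\,\psi-({\rm Re}\,m+i\omega_k)\varphi$. The first term is negligible, because $k\sqrt w\,\psi=O(kw)\to0$. For $t>t'$ we also have $G_R=-{\rm Im}[e(t,k)e^*(t',k)]/k$. Hence, as $k\to0$ at fixed $x=kt\ge x'=kt'>0$,

$$iG_K(k,t,t')/\mathcal N(k)\to\pi\sqrt{xx'}\,J_\alpha(x)J_\alpha(x'),\tag{23}$$

$$k\,G_R(k,t,t')\to\frac\pi2\sqrt{xx'}\,\big[J_\alpha(x)Y_\alpha(x')-Y_\alpha(x)J_\alpha(x')\big].\tag{24}$$

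These are the scaling functions of Ref. [1], now established at every depth and with their normalization fixed.

*Zero mode.* By Eq. (22), each nonzero real solution $v$ at $k=0$ is eventually of one sign and has $t\dot v/v\to\frac12\pm\alpha$ (Appendix C). Since the Wronskian is constant, the upper sign holds for $c$ or $\varphi$. Consequently $\int_0^t|f_0|^2ds\le{\rm const}\times t|f_0(t)|^2$.

Replacing $\omega_k$ by $\Omega_0$ in the initial data changes $f_k$ by a relative amount $O(k^2)$. After this replacement, $\chi=f_k/f_0$ obeys $\partial_t(f_0^2\dot\chi)=-k^2f_0^2\chi$ with $\chi(0)=1$ and $\dot\chi(0)=0$. Integrating twice gives $\chi=1+O(k^2t^2)$ for $kt\le1$. We may therefore let $x\to0$ in Eq. (23):

$$iG_K(0,t,t)\simeq\frac{\pi\,\mathcal N(1/t)}{4^\alpha\,\Gamma(1+\alpha)^2}.\tag{25}$$

### A. Quench to the critical point

Set $\beta=d/2-1$, $U_0=U(0)$ and $X(z)=[U(z)-U_0]/z$. Equation (7) becomes $W=r-r_c+z(U+\Omega_0^2X)$. At $r=r_c$, therefore,

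$$w={\rm Re}\sqrt{1+\Omega_0^2X/U},\qquad X(z\to0)\simeq\begin{cases}\dfrac{\pi g\,(-z)^{\beta-1}}{4\Omega_0\sin\pi\beta},&d<4,\\[2mm] -\dfrac{g}{4\Omega_0}\ln(-z),&d=4,\\[2mm] U'(0),&d>4.\end{cases}\tag{26}$$

By Appendix A, Eq. (21) holds with $\alpha=(d-2)/4$ for $d<4$ and $\alpha=1/2$ for $d\ge4$. For $d<4$, the exponent is $\beta/2$ because $W(0)=0$, so Eq. (11) takes the square root of the singularity $(-z)^\beta$.

Inserting Eq. (26) in Eq. (20) gives, as $k\to0$,

$$\mathcal N(k)\simeq\begin{cases}\Big[\dfrac{2\Omega_0U_0\cot\pi\alpha}{\pi g}\Big]^{1/2}k^{-d/2},&2<d<4,\\[2mm] \Big[\dfrac{\Omega_0U_0}{2g\ln(1/k)}\Big]^{1/2}k^{-2},&d=4,\\[2mm] \dfrac{\Omega_0}{2}\Big[1+\dfrac{\Omega_0^2U'(0)}{U_0}\Big]^{-1/2}k^{-2},&d>4.\end{cases}\tag{27}$$

At $d=4$ the limit (22) vanishes, but Eq. (18) still gives the leading term. By Appendix A, $\vartheta(p)\simeq\pi/[4\ln(1/p)]$ and $(p\partial_p)^n\vartheta=O(1/\ln(2+1/p))$ for all $n\ge0$. Hence $\ln L\,[1-S_L(p)]\to-i(\pi/4)\,{\rm sgn}\,p$. This function and its $p\partial_p$ derivatives are $O(\ln(2+|p|))$, uniformly in $L$.

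Appendix B then gives $L\ln L\,F(L\tau)\to1/(4\tau)$, together with derivatives. It also shows that the nonlinear terms of $\mathcal R[S_L](1)$ are $O(1/\ln^2L)$. The linear term and Eq. (25) yield

$$\boxed{\,r_{\rm eff}(t)\simeq\frac1{4t^2\ln t},\qquad iG_K(0,t,t)\simeq t^2\Big[\frac{2\Omega_0U_0}{g\ln t}\Big]^{1/2}\qquad(d=4).\,}\tag{28}$$

The coefficient $1/4$ is independent of $u$, $\Omega_0$ and $h$.

### B. Quench below the critical point

For $r<r_c$ one has $m(0)=-\sqrt{(r_c-r)/U_0}\ne0$. The imaginary part of the second relation in Eq. (11) gives

$$w(p)=\frac{\pi\Delta\,\rho(p^2)}{2p\,|U|^2\,|{\rm Re}\,m|}.\tag{29}$$

At small $p$ this is proportional to $p^{d-3}$. Thus Eq. (21) holds with $\alpha=\beta=(d-2)/2$ for every $d>2$ (Appendix A). Using $m(0)^2+\Omega_0^2=\Delta/U_0$ in Eq. (20), we find

$$\boxed{\,\mathcal N(k)\simeq\frac{4\sqrt{U_0\,(r_c-r)}}{\pi g}\;k^{1-d}.\,}\tag{30}$$

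This proves the depth-independent power law observed in Ref. [11]. Since $U_0$ does not depend on $r$, the amplitude is exactly proportional to $\sqrt{r_c-r}$ throughout the coarsening phase. In $d=3$, for example, Eq. (25) becomes
$$iG_K(0,t,t)\simeq\frac{192\pi}{u}\sqrt{U_0(r_c-r)}\;t^2 .$$

### C. Crossover

Let $2<d<4$, and define a scale $\xi$ by

$$r-r_c=\pm\frac{\pi g\Omega_0}{4\sin\pi\beta}\;\xi^{2-d}.\tag{31}$$

By Eq. (26),
$$W=|r-r_c|\,\{\pm1-(-\xi^2z)^\beta[1+\epsilon(z)]\},$$
where $\epsilon(z)$ is independent of $r$ and vanishes as $z\to0$. In particular $\xi^2r_*\to1$ as $r\to r_c^+$. Up to a constant factor, which drops out of Eq. (13), $w(p/\xi)$ converges for $p>0$ to

$$w_+(p)=\frac1p{\rm Re}\sqrt{1-(1-p^2-i0)^\beta},\qquad w_-(p)=\frac1p{\rm Re}\sqrt{-1-(-p^2-i0)^\beta}.\tag{32}$$

Let $S_\pm$ be obtained from $w_\pm$ through Eqs. (13) and (14). The uniform bounds of Appendix A allow us to pass to the limit in Eq. (18). For every $\tau>0$,

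$$\boxed{\,\lim_{r\to r_c^\pm}\xi^2r_{\rm eff}(\xi\tau)=R_\pm(\tau),\qquad R_+=1+\mathcal R[S_+],\quad R_-=\mathcal R[S_-].\,}\tag{33}$$

The functions $R_\pm$ depend only on $d$, which proves that the crossover is universal.

Their limits follow by rescaling once more, as in the derivation of Eq. (22). At large $p$ one has $w_\pm\propto p^{\beta-1}$, and at small $p$ one has $w_-\propto p^{2\beta-1}$. Therefore

$$\lim_{\tau\to0}\tau^2R_\pm=\frac{d(4-d)}{16},\qquad\lim_{\tau\to\infty}\tau^2R_-=\frac{(3-d)(d-1)}4.\tag{34}$$

As in Sec. III C, $R_+\to1$ at large $\tau$. The critical and coarsening solutions of Ref. [1] are thus the two ends of the single function $R_-$.

In $d=3$, $w_-=[2+2\sqrt{1+p^2}]^{-1/2}$ is smooth at $p=0$, so $R_-$ decays faster than any power. This agrees with the rapid decay of the mass found numerically in Ref. [11].

## V. Conclusions and perspectives

The post-quench dynamics of the $O(\infty)$ model is encoded in the explicit Weyl function (11). Its boundary values give the stationary occupations, and its singularity at $p=0$ gives the aging and coarsening laws with their amplitudes. Its scaling limit near $r_c$ gives the crossover. Neither a scaling ansatz nor a deep quench is needed.

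The results concern the $N=\infty$ equations with a positive, smooth cut-off. Positivity enters through $w>0$. With a sharp cut-off or on a lattice, $w$ can vanish on an interval, and persistent oscillations are found [1,9]. Equations (5), (6) and (10) remain valid there, so inverse scattering on a periodic background is a natural next step. The effect of $1/N$ corrections is not addressed by this method.

## Appendix A: Estimates on the spectral density

We use the standard endpoint behavior of Cauchy integrals [18]. Let $\nu(E)$ be $E^\gamma$ times a smooth, rapidly decreasing function of $\sqrt E$ with value $\nu_0$ at zero. Then $\int_0^\infty\nu\,dE/(E-z)$ is continuous up to both rims of the cut and is $O(1/z)$ at infinity. As $z\to0$:

- it is asymptotic to $-\pi\nu_0(-z)^\gamma/\sin\pi\gamma$ if $-1<\gamma<0$;
- it equals $-\nu_0\ln(-z)+O(1)$ if $\gamma=0$;
- it tends to $\int\nu\,dE/E$ if $\gamma>0$.

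The operator $z\partial_z$ acts on the integral as $E\partial_E$ acts on $\nu$. These statements can therefore be differentiated any number of times.

*Continuity and large $p$.* Take $\nu=\rho$. Then $1/U$ is continuous at $z=0$, where it vanishes if $d\le2$, so $m$ is continuous. At infinity, Eq. (11) gives $m=ip+O(1/p)$ and

$$(p\partial_p)^n\ln w=O(p^{-2}),\qquad n\ge0.\tag{A1}$$

The phase $\vartheta$ is the Hilbert transform of the integrable function $\ln w$. Hence $(p\partial_p)^n\vartheta=O(1/p)$.

*Small $p$ at $r_c$.* Taking $\nu=\rho/E$ gives the asymptotics of $X$ in Eq. (26). Put $Z=1+\Omega_0^2X/U$, so that $w=|Z|^{1/2}\cos(\frac12\arg Z)$. The cosine stays away from zero because $\arg Z\to\pi\max(1-\beta,0)<\pi$. All $(z\partial_z)^n\ln Z$ with $n\ge1$ are bounded, and $z\partial_z\ln Z\to\min(\beta-1,0)$. This proves Eq. (21).

For $\beta=1$ these derivatives are $O(1/|\ln z|)$, and $p\partial_p\ln w\simeq1/(2\ln p)$. Dominated convergence in Eq. (13) gives the estimates on $\vartheta$ used for Eq. (28).

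*Small $p$ below $r_c$.* The functions $U$ and $m$ have nonzero limits at $z=0$, and their $z\partial_z$ derivatives vanish there. Equation (29) then implies Eq. (21). Expanding $1/(E-z)$ with remainder $z^n/[E^n(E-z)]$, where $n=\lceil\beta\rceil$, also shows that

$$m=P(p^2)+O(|p|^{2\alpha-\varepsilon})\quad\text{for every }\varepsilon>0,\tag{A2}$$

with $\alpha=\beta$ and a real polynomial $P$.

*Uniform bounds near $r_c$.* For $0<\beta<1$ and large $\xi$, define
$$\tilde w_+=\Big(\frac{p^2+\xi^{-2}}{p^2+1}\Big)^{(\beta-1)/2},\qquad\tilde w_-=\tilde w_+\Big(\frac{p^2}{p^2+\xi^{-2}}\Big)^{\beta-1/2}.$$
We claim that, uniformly in $\xi$, one has $w\asymp\tilde w_\pm$, and that $(p\partial_p)^n\ln w$ is bounded for $p\ge2/\xi$ and $n\ge1$. Away from $p=0$ this follows from continuity in $r$ and Eq. (A1).

For small $z>0$, the term $-(-\xi^2z)^\beta$ in $W$ has argument $\pi(1-\beta)$. It cannot cancel $\pm1$, so $|W|\asymp(z+\xi^{-2})^\beta$ and all $(z\partial_z)^n\ln W$ with $n\ge1$ are bounded. The claim then follows in each range:

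- Above $r_c$ and for $z>0$, $\arg(W/U)$ stays away from $\pi$, so $pw\asymp|W|^{1/2}$.
- Above $r_c$ and for $-r_*<z<0$, integrating $W'\asymp|z|^{\beta-1}$ gives $W\asymp\xi^{2-2\beta}p^2$.
- Below $r_c$, $\arg(W/U)$ stays away from $0$, so $|{\rm Re}\,m|\asymp|W|^{1/2}$ in Eq. (29).

It follows that $\ln w(p/\xi)$, minus a constant, converges to $\ln w_\pm$ and is uniformly $O(1+|\ln p|)$. In the variable $\ln p$, Eq. (13) is an $L^2$-bounded convolution with exponential tails. Hence $S(p/\xi)\to S_\pm(p)$ locally in measure.

Finally, $\ln w(p/\xi)$ is the sum of a function with uniformly bounded $p\partial_p$ derivatives and a uniformly bounded function supported in $|p|\le3$. By Eq. (13), all $(p\partial_p)^nS(p/\xi)$ are therefore uniformly bounded for $|p|\ge4$.

## Appendix B: Properties of the functional $\mathcal R$

*Invertibility.* A weight is in the class $A_2$ if the product of the averages of $w$ and $1/w$ over an interval is bounded uniformly over all intervals. For such a weight, the projection onto positive frequencies is bounded on $L^2(dp/w)$, with norm controlled by that bound. Equivalently, the cosine of the angle between the positive- and negative-frequency subspaces is at most some $\lambda<1$, depending only on that bound [19].

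Let $v_1,v_2\in L^2(0,\infty)$ have Fourier transforms $\hat v_j\in H^2$. Since $S=1/(wD^2)$,
$$\int v_1\mathsf F_tv_2\,dx=-\int\frac{dp}{2\pi w}\;\frac{e^{ipt}\hat v_1}{D}\;\frac{e^{ipt}\hat v_2}{D}.$$
The right-hand side is a scalar product of vectors in these two subspaces, with norms $\|v_1\|$ and $\|v_2\|$. Thus $\|\mathsf F_t\|\le\lambda$.

An even weight with $|p\partial_p\ln w|\le\gamma<1$ is in $A_2$, with a bound depending only on $\gamma$. The $A_2$ property is preserved by rescaling and by passing to comparable weights. This covers the weights of Sec. III B. It also covers $\tilde w_\pm$ uniformly in $\xi$, with $\gamma=\max(1-\beta,|2\beta-1|)$.

*Regularity and continuity.* Let $T_j(p)$ be uniformly bounded on compact sets and converge locally in measure. Suppose $|(p\partial_p)^nT_j|\le C_n|p|$ for $|p|\ge p_0$ and all $n\ge0$. Fix $\tau>0$, and split $T_j$ with a smooth cut-off equal to one on $[-p_0,p_0]$.

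For the compactly supported part, dominated convergence applies. The Fourier transforms and all their derivatives converge in $L^2$ and uniformly. The associated Hankel operators are uniformly bounded, smooth in $\tau$, and strongly convergent.

For the other part, repeated integration by parts shows that the transforms and their derivatives decay faster than any power on $[\tau,\infty)$, uniformly in $j$. They converge as distributions, and hence with these weights by the Arzelà–Ascoli theorem. The Hankel operators converge in Hilbert–Schmidt norm.

Taking $T_j=1-S$ proves the regularity used in Sec. III. Now take $T_j=1-S_j$ and suppose that $1+\mathsf F_\tau[S_j]$ has a positive lower bound independent of $j$. The inverses then converge strongly, so every term in $\mathcal R[S_j](\tau)$ converges. This is the continuity used in Sec. IV.

*The scale-invariant case.* For $S^{(\alpha)}$ with $0\le\alpha<1$, one finds $F(t)=\cos(\pi\alpha)/(\pi t)$. By Hilbert's inequality, the positive operator with kernel $1/[\pi(2t+x+x')]$ has norm at most one. Hence $1+\mathsf F_t\ge1+\min(0,\cos\pi\alpha)>0$.

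The function $\mathcal E_\alpha(pt)$ solves Eq. (9) with $q=(\alpha^2-\frac14)/t^2$, and it has the form (15) because $\alpha<1$. Moreover,
$$\mathcal E_\alpha(-x)-S^{(\alpha)}\mathcal E_\alpha(x)=\sqrt{2\pi}\,(-ix)^{\alpha+1/2}x^{-\alpha}J_\alpha(x).$$
Multiplied by $e^{ix}$, the right-hand side is bounded and analytic for ${\rm Im}\,x>0$. The steps from Eq. (16) to Eq. (18) therefore apply, with $K_t$ defined by Eq. (17). They give $\mathcal R[S^{(\alpha)}](t)=(\frac14-\alpha^2)/t^2$.

Appendix C also needs Eq. (22) for $\alpha=0$, where the $A_2$ bound fails. Under Eq. (21), $S-S^{(\alpha)}$ vanishes as $p\to0$. It is thus the sum of a function with arbitrarily small supremum and a function whose transform decays rapidly. Consequently $\|\mathsf F_t[S]-\mathsf F_t[S^{(\alpha)}]\|\to0$. This supplies the required lower bound at large $t$ for all $0\le\alpha<1$.

## Appendix C: Coarsening for $d\ge4$

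We use an elementary fact. If a real solution of $\dot Y=\pm(\gamma^2-Y^2)+o(1)$ exists for all large times, then it tends to $\gamma$ or $-\gamma$. Indeed, outside any neighborhood of these points the sign of $\dot Y$ is eventually fixed, and an escape to infinity would take a finite time.

In particular, suppose that $t^2q\to\gamma^2-\frac14$ and that $v>0$ solves $\ddot v=qv$. Applying the fact to $Y=t\dot v/v-\frac12$, in the variable $\ln t$, gives $t\dot v/v\to\frac12\pm\gamma$.

Consider any bounded continuous $q$ with the following properties. Its Weyl function is analytic for ${\rm Im}\,p>0$, is continuous up to the real axis except possibly at zero, and equals $ip+O(1)$ at infinity. In addition $w>0$, and Eqs. (21), (A1) and (A2) hold with some $\alpha\ge0$. We claim that

$$t^2q\to\alpha^2-\tfrac14,\qquad D\psi\,e^{-ipt}\to1\quad(p>0).\tag{C1}$$

For $\alpha<1$, the arguments of Secs. III B and IV and Appendix B use only these properties. The possible $O(|p|^{-\varepsilon})$ growth of $m$ at $\alpha=0$ does not affect the $H^2$ estimates. For $\alpha\ge1$ we argue by induction, lowering $\alpha$ by one with two Darboux transformations.

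*Lowering $\alpha$.* Analyticity of $m$ means that the Dirichlet operator is non-negative, so $\psi(t,i\kappa)>0$. The limit $\psi_0=c+m(0)\varphi$ at $p=0$ is then also positive. Define
$$y=\dot\psi_0/\psi_0,\qquad q_1=2y^2-q,$$
$$\dot y_1+y_1^2=q_1+1,\qquad y_1(0)=-m(0),\qquad\hat q=2y_1^2-2-q_1.$$
The function $-y$ solves the equation for $y_1$ without the term $+1$, with the same initial value. Hence $y_1$ exists globally and $y_1\ge-y$. Global solutions of these Riccati equations are bounded, so $\hat q$ is bounded.

The function
$$\hat\psi=-p^{-2}(\partial_t-y_1)(\partial_t-y)\psi$$
solves Eq. (9) with potential $\hat q$, is square integrable, and has $\hat\psi(0)=1$. Its initial slope gives
$$\hat m=m+\frac{m-m(0)}{p^2},\qquad\hat w=(1+p^{-2})\,w,\qquad\hat D=\frac{p\,D}{p+i}.$$
Thus $\hat q$ has all the assumed properties with exponent $\alpha-1$, and it satisfies Eq. (C1) by induction.

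*Returning to $q$.* The equation $\dot y_1=y_1^2-1-\hat q$ gives $y_1\to\pm1$. Hence $q_1\to0$, and $\dot y=y^2-q_1$ gives $y\to0$. The inequality $y_1\ge-y$ then selects $y_1\to1$. Integrating from infinity,
$$y_1(t)-1=\int_t^\infty ds\,\hat q(s)\,e^{-\int_t^s(1+y_1)}=\tfrac12\hat q(t)+o(t^{-2}).$$
Therefore $q_1=\hat q+o(t^{-2})$.

Since $1/\psi_0$ is a positive zero-energy solution for $q_1$, we obtain $-ty\to\frac12\pm(\alpha-1)$. The two values coincide if $\alpha=1$. If $\alpha>1$, the identity $\int\psi^2dt=dm/d(p^2)$ and Cauchy's estimate applied to Eq. (A2) show that $\int\psi^2dt$ stays bounded as $p^2\to0^-$. By Fatou's lemma $\psi_0\in L^2$, which excludes the lower sign. Thus
$$t^2q=2(ty)^2-t^2q_1\to2(\alpha-\tfrac12)^2-(\alpha-1)^2+\tfrac14=\alpha^2-\tfrac14.$$

Finally, $q$ is integrable, so $D\psi=c_+e^{ipt}+c_-e^{-ipt}+o(1)$, and this expansion can be differentiated. The transformation maps it to
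$$\hat D\hat\psi=c_+e^{ipt}+\frac{p-i}{p+i}\,c_-e^{-ipt}+o(1).$$
The induction hypothesis gives $c_+=1$ and $c_-=0$, which proves Eq. (C1).
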